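\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An Elementary Proof of Approximate Covering\\
by Large Conjugacy Classes of $\PSL_n(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

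\begin{abstract}
Sheinfeld recently established a variant of Shalev's quantitative form of
Thompson's conjecture: if $n$ is large and $S$ is a conjugacy class of
$G=\PSL_n(2)$ with $|S|\geq|G|^{1-\epsilon}$, then $SS^{-1}$ contains every
element whose support is not $1$. His proof rests on Green's character theory
and on deep character bounds. We give a short proof by linear algebra, with no
characters. Apart from textbook algebra, the only result we quote is that a
matrix of determinant $\pm1$ is a product of four involutions. The constants
are explicit: one may take $\epsilon=10^{-9}$ and $n\geq20000$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Thompson conjectured that each finite nonabelian simple group $G$ is the square
of one of its conjugacy classes. Larsen and Tiep~\cite{LTThompson} settled this
for large $G$, and Liao, Wang, and Zhang~\cite{LWZ} treated the remaining
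groups. A conjecture of Shalev~\cite[Conjecture~10.3]{Shalev} predicts that
\emph{every} class $S$ with $|S|\geq|G|^{1-\epsilon}$ satisfies
$S^2\supseteq G\setminus\{1\}$. Keller, Lifshitz, Marmor, and
Sheinfeld~\cite{KLMS} confirmed this for alternating groups. For linear groups
it is false~\cite{Sheinfeld}, and the obstructions are described by the
\emph{support}
\[
   \supp(x):=\min_{\lambda\in\overline{\F}_q^\times}\rank(x-\lambda I),
   \qquad x\in\GL_n(q).
\]

\paragraph{Covering with difference products.}
Sheinfeld~\cite[Theorem~1.3]{Sheinfeld} showed that in $\GL_n(2)=\PSL_n(2)$ the
prediction becomes true once $S^2$ is replaced by $SS^{-1}$ and the elements of
support $1$ are set aside. We reprove his theorem, with numerical values for
its two constants.

\begin{theorem}
\label{thm:main}
Let $\epsilon=10^{-9}$ and $n\geq20000$. Every conjugacy class
$S\subseteq\GL_n(2)$ with $|S|\geq|\GL_n(2)|^{1-\epsilon}$ satisfies
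\begin{equation}
   \{x\in\GL_n(2):\supp(x)\neq1\}\subseteq SS^{-1}.
   \label{eq:cover}
\end{equation}
\end{theorem}

The size of $S$ is used only to bound the number $k(a)$ of nonconstant
invariant factors of an element $a\in S$. What we prove is the following.

\begin{theorem}
\label{thm:factors}
If $a\in\GL_n(2)$ has $k(a)\leq n/10^4$, then its conjugacy class $S$
satisfies~\eqref{eq:cover}.
\end{theorem}

\paragraph{The original proof.}
The argument in~\cite{Sheinfeld} estimates Frobenius character sums. It uses
the character bounds of Larsen and Tiep~\cite{LTUniform} and of Guralnick,
Larsen, and Tiep~\cite{GLTLevels,GLTClassical}, a zeta function estimate of
Liebeck and Shalev~\cite{LiebeckShalev}, two new character computations based
on Green's parametrization, and a factorization theorem of B\"unger and
Nielsen~\cite{BungerNielsen}. None of these is needed here. That argument also
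gives a theorem on cyclic-primary classes over all finite
fields~\cite[Theorem~1.5]{Sheinfeld}, whereas we work only over $\F_2$.

\paragraph{Proof strategy for the main theorem.}
Following~\cite{Sheinfeld}, we refer to $a$ as the \emph{source} and to $x$ as
the \emph{target}. We look for a matrix $M$ such that $M$ and $x^{-1}M$ are
both similar to $a$. This amounts to prescribing the cokernels of the two
pencils $tI-M$ and $tx-M$.

\begin{enumerate}[leftmargin=2.5em,label=\textbf{\arabic*.}]
\item \emph{A linear problem.}
      We put both pencils in block triangular form with \emph{rectangular}
      diagonal blocks, which requires no invariant subspace of $x$ or of $a$.
      Each cokernel is then presented by a $K\times K$ polynomial matrix that
      is an affine function of the off-diagonal block of $M$. Under a
      nondegeneracy condition, the two polynomial matrices can be prescribed
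      independently, except that their constant terms are linked.

\item \emph{The diagonal blocks.}
      We write down one diagonal block of $M$ and choose the other at random.
      A union bound verifies the nondegeneracy condition.

\item \emph{The constant terms.}
      For a cyclic source and a target of small support we take $K=1$. Both
      constant terms are then $1$, and there is nothing to do. For a target of
      support above $n/4$ we take $K$ proportional to $n$, and match the
      constant terms by row and column operations.

\item \emph{Cancellation.}
      Discarding the shortest cyclic blocks of the source leads to one of
      these two situations.
\end{enumerate}

\paragraph{Relation to earlier work.}
The cancellation in Step~4 and the threshold $n/4$ come
from~\cite[Section~5]{Sheinfeld}. We apply them to invariant factors rather
than elementary divisors, which makes the choice of blocks immediate. The
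closest results obtained by matrix methods are those of Lev~\cite{Lev} and of
B\"unger and Nielsen~\cite{BungerNielsen}. They concern cyclic classes, and
assume that one class has eigenvalues in the ground field or that the target is
nonprimary. A free off-diagonal block also appears, with square diagonal
blocks, in~\cite[Proposition~4.4]{Sheinfeld}. Our rectangular blocks are
Kronecker's singular pencils~\cite[Chapter~XII]{Gantmacher}, and the trace
argument in Step~1 is a form of the familiar duality between extensions and
homomorphisms of quiver representations. Step~3 builds on Rosenbrock's theorem
from control theory~\cite{Rosenbrock}. We prove the cases of these facts that
we need.

\section{Background and notation}
\label{sec:background}

From now on $\F=\F_2$. For an $\F$-space $U$ we put $U[t]=U\otimes\F[t]$, and
linear maps are extended $\F[t]$-linearly. The symbol $\sim$ denotes
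similarity.

\subsection{Invariant factors}

Every $a\in\GL_n(2)$ is similar to a direct sum of companion matrices
$C(f_1)\oplus\cdots\oplus C(f_k)$, where $k=k(a)$ and
$f_k\mid\cdots\mid f_1$ are nonconstant. We call the summands the \emph{cyclic
blocks} of $a$. The eigenspaces of each block are one-dimensional, and a root
of $f_k$ is an eigenvalue of every block. Hence
\begin{equation}
   \supp(a)=n-k(a)=\sum_i(\deg f_i-1).
   \label{eq:support}
\end{equation}

\subsection{Polynomial matrices}

A $K\times K$ matrix $D$ over $\F[t]$ \emph{presents} an $n\times n$ matrix $a$
if $\F[t]^K/D\F[t]^K$ is isomorphic to the module $\F^n$ on which $t$ acts as
$a$. This determines $a$ up to similarity, and is preserved by invertible row
and column operations over $\F[t]$. In this situation $\det D$ is the
characteristic polynomial of $a$. In particular, $D(0)$ is invertible if $a$
is.

Suppose also that the rows of $D$ have degrees at most $d_1,\ldots,d_K$, where
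$\sum d_i=n$. The \emph{leading matrix} of $D$ has as its $i$-th row the
coefficient of $t^{d_i}$ in the $i$-th row of $D$. It is invertible, because
its determinant is the coefficient of $t^n$ in $\det D$. The same definition
and remark apply to columns.

The next lemma is a special case of Rosenbrock's theorem~\cite{Rosenbrock}.

\begin{lemma}
\label{lem:rosenbrock}
Let $a\in\GL_n(2)$, and let $d_1,\ldots,d_K$ be positive integers with sum $n$,
each at most $n/k(a)$. Then $a$ is presented by a matrix with row degrees
$d_1,\ldots,d_K$ and leading matrix $I$.
\end{lemma}

\begin{proof}
Put $k=k(a)\leq K$, and start with
$\operatorname{diag}(f_1,\ldots,f_k,1,\ldots,1)$. For $j\leq k$, its $j$
largest row degrees sum to at least $jn/k$. Thus its degree sequence $(e_i)$
dominates $(d_i)$. Up to order, we can therefore reach $(d_i)$ by moves
$(e_i,e_j)\mapsto(e_i-1,e_j+1)$ with $e_i>e_j$.

To carry out a move, make the leading matrix $I$ by constant column operations,
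and add $t$ times column $j$ to column $i$. This raises the degree of row $j$
by one and raises no other row degree. The coefficient of $t^{e_j+1}$ in row
$j$ is now the $i$-th unit vector, and the coefficient of $t^{e_i}$ in row $i$
is a multiple of it. Adding $t^{e_i-e_j-1}$ times row $j$ to row $i$, if
necessary, brings the degree of row $i$ below $e_i$. After the last move,
reorder the rows and normalize the leading matrix.
\end{proof}

\subsection{Products of block matrices}

We quote one classical result.

\begin{theorem}[Gustafson-Halmos-Radjavi~\cite{GHR}]
\label{thm:involutions}
Over any field, a square matrix of determinant $\pm1$ is a product of four
matrices whose squares are $I$.
\end{theorem}

It implies the following crude bounded generation statement; see
Urschel~\cite{Urschel} for sharper results of this kind.

\begin{lemma}
\label{lem:generation}
For an $h\times h$ matrix $\alpha$, put
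$J(\alpha)=\left(\begin{smallmatrix}0&I\\I&\alpha\end{smallmatrix}\right)$.
Every $g\in\GL_{2h}(2)$ can be written as $J(\alpha_1)\cdots J(\alpha_{34})$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ and $\mathcal U$ be the groups of matrices
$l(\beta)=\left(\begin{smallmatrix}I&0\\\beta&I\end{smallmatrix}\right)$ and
$u(\alpha)=\left(\begin{smallmatrix}I&\alpha\\0&I\end{smallmatrix}\right)$.
Since $J(\beta)J(\alpha)=l(\beta)u(\alpha)$, we must show that
$g\in(\mathcal{LU})^{17}$.

If $\tau=I+\alpha$ has square $I$, then $\alpha^2=0$. A projection $\beta$ with
kernel $\ker\alpha$ satisfies $\alpha\beta=\alpha$ and $\beta\alpha=0$, so
\[
   \bigl(l(\beta)u(\alpha)\bigr)^2=\tau\oplus I,
   \qquad
   \bigl(l(\alpha)u(\beta)\bigr)^2=I\oplus\tau.
\]
By Theorem~\ref{thm:involutions}, the block-diagonal group
$\GL_h(2)\times\GL_h(2)$ lies in $(\mathcal{LU})^{16}$. The top block row of
$g$ has rank $h$, so $g_{11}+g_{12}\beta$ is invertible for some $\beta$. Block
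elimination now gives
$g\,l(\beta)\in\mathcal L(\GL_h(2)\times\GL_h(2))\mathcal U
\subseteq(\mathcal{LU})^{16}$.
\end{proof}

\section{Reduction to a linear problem}
\label{sec:linear}

In this section we split the condition $x\in SS^{-1}$ into a requirement on the
target and a requirement on the source.

Let $V=\F^n$ and $x\in\GL(V)$. Consider subspaces $P_0\subset P_1\subset V$
with
\[
   xP_0\subseteq P_1,\qquad \dim P_0=(L-1)K,\qquad \dim P_1=LK.
\]
Put $Q_i=V/P_i$ and $m=n-LK$, so that $\dim Q_0=m+K$ and $\dim Q_1=m$. We
identify each $Q_i$ with a complement of $P_i$. The maps $y\in\{I,x\}$, and the
map $M$ that we seek, then have the form
\[
   y=\begin{pmatrix}y_P&y_Z\\0&y_Q\end{pmatrix},
   \quad
   M=\begin{pmatrix}M_P&Z\\0&M_Q\end{pmatrix}
   \colon\ P_0\oplus Q_0\longrightarrow P_1\oplus Q_1.
\]
Note that $y_P$ is injective and $y_Q$ is surjective.

\begin{definition}
\label{def:frame}
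Let $\kappa=(\kappa_1,\ldots,\kappa_K)$ have sum $n$, with
$\ell_j:=\kappa_j-L\geq0$. A \emph{frame for $x$ with degrees $\kappa$}
consists of subspaces $P_0,P_1$ as above and maps $M_P\colon P_0\to P_1$ and
$M_Q\colon Q_0\to Q_1$ with the following properties.
\begin{enumerate}[leftmargin=3em,label=(F\arabic*)]
\item For each $y\in\{I,x\}$, there is a linear bijection $R_y$ from $P_1$ to
      the vectors of degree less than $L$ in $\F[t]^K$, such that
      $R_yM_P=tR_yy_P$.
\item For each $y\in\{I,x\}$, there is a basis
      $(w_{j,i})_{1\leq j\leq K,\,0\leq i\leq\ell_j}$ of $Q_0$ such that the
      matrix $N_y$ with $j$-th column $\sum_it^iw_{j,i}$ satisfies
      $M_QN_y=ty_QN_y$.
\item If $X\colon P_0\to Q_0$ and $Y\colon P_1\to Q_1$ are linear maps with
      $y_QX=Yy_P$ for $y=I,x$ and $M_QX=YM_P$, then $X=0$ and $Y=0$.
\end{enumerate}
\end{definition}

\begin{definition}
For $a\in\GL_n(2)$, let $\Theta\subseteq\GL_K(2)$ be the set of constant terms
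$D(0)$ of the matrices $D$ that present $a$ and have column degrees $\kappa$
and leading matrix $I$. We call $\kappa$ \emph{flexible for $a$} if for all
$g_1,g_2\in\GL_K(2)$ there is $\theta\in\Theta$ with $g_1\theta g_2\in\Theta$.
\end{definition}

\begin{proposition}
\label{prop:gluing}
Let $S$ be the conjugacy class of $a\in\GL_n(2)$. If $x$ has a frame whose
degrees are flexible for $a$, then $x\in SS^{-1}$.
\end{proposition}

We first record what (F1) and (F2) say about the diagonal blocks of $ty-M$.

\begin{lemma}
\label{lem:exact}
Conditions \textup{(F1)} and \textup{(F2)} for a given $y$ imply, respectively,
that the sequences
\begin{gather}
   0\longrightarrow P_0[t]\xrightarrow{\ ty_P-M_P\ }P_1[t]
      \xrightarrow{\ R_y\ }\F[t]^K\longrightarrow0,
   \label{eq:exact-P}\\
   0\longrightarrow\F[t]^K\xrightarrow{\ N_y\ }Q_0[t]
      \xrightarrow{\ ty_Q-M_Q\ }Q_1[t]\longrightarrow0
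   \label{eq:exact-Q}
\end{gather}
are exact. They remain exact on substituting $t=0$ or $t=1$.
\end{lemma}

\begin{proof}
By (F1), the injective map $R_yy_P$ takes values in the vectors of degree less
than $L-1$, and it reaches all of them by dimension. In monomial bases, the
first pencil therefore consists of $K$ copies of the map
$p_i\mapsto tp_i-p_{i+1}$ $(0\leq i<L-1)$, and $R_y$ sends $p_i$ to $t^i$. This
gives~\eqref{eq:exact-P}.

Comparing coefficients in (F2) gives
\begin{equation}
   M_Qw_{j,0}=0,\qquad
   M_Qw_{j,i}=y_Qw_{j,i-1}\quad(i\geq1),\qquad
   y_Qw_{j,\ell_j}=0.
   \label{eq:chains}
\end{equation}
As $y_Q$ is onto, the $m$ vectors $y_Qw_{j,i}$ with $i<\ell_j$ form a basis of
$Q_1$. On the span of the $w_{j,i}$ with $i\geq1$, the second pencil is thus
unitriangular, hence bijective. Those $w_{j,i}$, together with the columns of
$N_y$, form a basis of $Q_0[t]$. This gives~\eqref{eq:exact-Q}. Both sequences
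split, so they stay exact under substitution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gluing}]
Only $Z\in\Hom(Q_0,P_1)$ remains to be chosen.

\medskip
\noindent\emph{One pencil at a time.}
By Lemma~\ref{lem:exact} and the snake lemma, $ty-M$ has the same cokernel as
\[
   D_y(Z):=R_y(ty_Z-Z)N_y.
\]
Hence $D_y(Z)$ presents $y^{-1}M$. The $j$-th column of $R_yZN_y$ is
$\sum_it^iR_y(Zw_{j,i})$, and the vectors $Zw_{j,i}\in P_1$ can be chosen
freely. So $R_yZN_y$ ranges over all matrices whose $j$-th column has degree
less than $\kappa_j$ for each $j$. It follows that $D_y(Z)$ ranges over all
matrices with column degrees $\kappa$ and a certain fixed leading matrix
$\Lambda_y$, which is invertible since $\sum\kappa_j=n$.

\medskip
\noindent\emph{The constant terms.}
Let $\overline Z\colon\ker M_Q\to P_1/M_PP_0$ be the map induced by $Z$. By
Lemma~\ref{lem:exact} at $t=0$, the constant term of $\Lambda_y^{-1}D_y(Z)$ is
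the matrix of $\overline Z$ in bases that depend on $y$ but not on $Z$. Thus
there are $g_1,g_2\in\GL_K(2)$ such that a map with matrix $\theta$ for $y=I$
has matrix $g_1\theta g_2$ for $y=x$.

By flexibility, $a$ is presented by matrices $D,D'$ with column degrees
$\kappa$, leading matrix $I$, and $D'(0)=g_1D(0)g_2$. Choose $Z_I,Z_x$ with
\[
   D_I(Z_I)=\Lambda_ID,\qquad D_x(Z_x)=\Lambda_xD'.
\]
Then $\overline{Z_I}=\overline{Z_x}$.

\medskip
\noindent\emph{Both pencils at once.}
By (F1) and (F2), adding to $Z$ an element of
\[
   \mathcal Z_y:=\{M_PUy_Q-y_PUM_Q:U\in\Hom(Q_1,P_0)\}
\]
does not change $D_y(Z)$. We claim that $Z_I-Z_x\in\mathcal Z_I+\mathcal Z_x$.
Every linear functional on $\Hom(Q_0,P_1)$ has the form $Z\mapsto\tr(\alpha Z)$
with $\alpha\colon P_1\to Q_0$. If it vanishes on $\mathcal Z_I+\mathcal Z_x$,
then
\[
   y_Q\alpha M_P=M_Q\alpha y_P\qquad(y=I,x).
\]
Thus $X=\alpha M_P$ and $Y=M_Q\alpha$ satisfy the equations in (F3), and both
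are zero. This says that $\alpha$ factors through a map
$P_1/M_PP_0\to\ker M_Q$. Hence $\tr(\alpha Z)$ depends only on $\overline Z$,
and the functional vanishes at $Z_I-Z_x$. The claim follows.

We may therefore choose $Z\in(Z_I+\mathcal Z_I)\cap(Z_x+\mathcal Z_x)$. Then
$D_I(Z)$ and $D_x(Z)$ both present $a$. So $M$ and $x^{-1}M$ lie in $S$, and
$x=M(x^{-1}M)^{-1}\in SS^{-1}$.
\end{proof}

\section{Frames for the target}
\label{sec:frames}

In this section we construct frames in the two situations that we need.

\begin{proposition}
\label{prop:frames}
Let $n\geq10^4$, let $x\in\GL_n(2)$, and put $s=\supp(x)$. Then $x$ has a frame
with degrees $\kappa$ in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $s>n/4$, and $\kappa$ has sum $n$ and consists of $35$'s and $34$'s, at
      least three of each;
\item $2\leq s=\rank(x-I)\leq n/2$, and $\kappa=(n)$.
\end{enumerate}
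\end{proposition}

In both cases the length $K$ of $\kappa$ satisfies $K\leq n/34$ and
$s\geq6K-4$.

\subsection{The explicit block}

We use two types of subspaces of $V$, which we call \emph{pieces}.
\begin{itemize}
\item Type I ($L=3$) has a basis $e_1,\ e_2=xe_1,\ e_3=xe_2$.
\item Type II ($L=4$) has a basis $e_1,\ e_2=xe_1,\ e_3,\ e_4=xe_3$, where
      $\langle e_1,e_2\rangle$ is $x$-invariant.
\end{itemize}
A cyclic block of $x$ of dimension $d\geq3$ contains $\lfloor d/3\rfloor$
independent pieces of type I, and contributes $d-1\leq4\lfloor d/3\rfloor$ to
$s$ in~\eqref{eq:support}. Two cyclic blocks of dimension $2$ form a piece of
type II. If there were fewer than $K$ independent pieces of each type, we would
have
\[
   s\leq4(K-1)+(2K-1)=6K-5.
\]
So there are $K$ independent pieces of the same type. For $K=1$, this is where
support $1$ is excluded.

Let $P_1$ be their direct sum, and let $P_0$ be spanned by the vectors
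$e_1,\ldots,e_{L-1}$ of all the pieces. Then $P_1=P_0+xP_0$. We define $M_P$,
$R_I$ and $R_x$ piece by piece, using one coordinate of $\F[t]^K$ for each
piece. For type I, put
\begin{align*}
   M_P&\colon(e_1,e_2)\mapsto(e_3,\ e_1+e_2),\\
   R_I&\colon(e_1,e_2,e_3)\mapsto(t+1,\ 1,\ t^2+t),\\
   R_x&\colon(e_1,e_2,e_3)\mapsto(t^2+1,\ 1,\ t).
\end{align*}
For type II, put
\begin{align*}
   M_P&\colon(e_1,e_2,e_3)\mapsto(e_3,\ xe_2+e_4,\ e_2),\\
   R_I&\colon(e_1,\ e_3,\ e_2,\ xe_2+e_4)\mapsto(1,\ t,\ t^2,\ t^3),\\
   R_x&\colon(xe_2,\ e_4,\ e_2,\ e_3)\mapsto(1,\ t+1,\ t^2+t,\ t^3+t^2).
\end{align*}
Each $R_y$ takes a basis to a basis, and substitution shows that
$R_y(M_Pe_i)=tR_y(ye_i)$ for $i<L$. Thus (F1) holds.

\subsection{The random block}

Write $B=I_Q$ and $C=x_Q$, and choose $A=M_Q$ uniformly at random in
$\Hom(Q_0,Q_1)$.

\begin{lemma}
\label{lem:no-homs}
Condition \textup{(F3)} fails with probability at most $2^{3K+10-m}$.
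\end{lemma}

\begin{proof}
Suppose that $(X,Y)$ violates (F3). Since $P_1=P_0+xP_0$, we have $X\neq0$. So
on some piece the vectors $v_i=Xe_i$ $(i<L)$ are not all zero. According to the
type, they satisfy
\begin{align*}
   \text{I:}\quad&Bv_2=Cv_1,\quad Av_1=Cv_2,\quad Av_2=B(v_1+v_2);\\
   \text{II:}\quad&Bv_2=Cv_1,\quad Av_1=Bv_3,\quad Av_2=C(v_2+v_3),\quad
      Av_3=Bv_2.
\end{align*}
We claim that their span contains \emph{distinct} vectors $v,v'$ with $Bv=Cv'$.
The first equation provides these unless $v_1=v_2$, so assume $v_1=v_2$. In
type I, we get $v_2\neq0$ and $Cv_2=0=B0$. In type II, we get
$Bv_3=C(v_2+v_3)$, which suffices unless $v_1=v_2=0$. In that last case
$v_3\neq0$ and $Bv_3=0=C0$.

We take a union bound over the tuples $(v_i)$ with this property, viewed as
linear maps $\F^{L-1}\to Q_0$. There are at most $16$ choices for the kernel,
and at most $64$ choices for preimages of $v$ and $v'$. Fix these, and let
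$d\leq3$ be the rank of the map. Two distinct vectors over $\F_2$ are
independent unless one is zero. As $B$ and $C$ are onto, the equation $Bv=Cv'$
therefore imposes $m$ independent linear conditions, leaving at most
$2^{d(m+K)-m}$ tuples. For each tuple the displayed equations prescribe $A$ on
a $d$-dimensional space, so they hold with probability at most $2^{-dm}$. The
total is at most $2^{10}\cdot2^{3K-m}$.
\end{proof}

Put $\gamma_j=\prod_{i=1}^j(1-2^{-i})$, so that $|\GL_j(2)|=\gamma_j2^{j^2}$.
For $K=1$, the next bound is the known probability that a random linear system
with one input is controllable~\cite{HJL}.

\begin{lemma}
\label{lem:generic}
Suppose that $K_1\geq0$ of the $\ell_j$ equal $\ell+1$ and the other $K_2$
equal $\ell$. For each $y\in\{I,x\}$, condition \textup{(F2)} holds for $y$
with probability at least $\gamma_K\gamma_m/(\gamma_{K_1}\gamma_{K_2})$.
\end{lemma}

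\begin{proof}
The number of bases $(w_{j,i})$ of $Q_0$ with all $w_{j,\ell_j}$ in the
$K$-dimensional space $\ker y_Q$ is
\[
   |\GL_K(2)|\cdot2^{Km}\cdot|\GL_m(2)|=\gamma_K\gamma_m2^{K^2+m(m+K)}.
\]
Each satisfies~\eqref{eq:chains} for exactly one $A$. If two bases give the
same $A$, then by~\eqref{eq:exact-Q} their matrices are related by $N_y'=N_yU$
with $U\in\GL_K(\F[t])$. The columns of $N_y$ have independent leading
coefficients, so $\deg U_{ij}\leq\ell_j-\ell_i$. Thus $U$ is block triangular,
with constant invertible diagonal blocks and an off-diagonal block of degree at
most one. There are $\gamma_{K_1}\gamma_{K_2}2^{K^2}$ such matrices. Dividing
by this number, and by the number $2^{m(m+K)}$ of maps $A$, gives the bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frames}]
By Lemma~\ref{lem:no-homs}, it suffices to show that (F2) holds for both values
of $y$ with probability greater than $2^{3K+10-m}$.

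\medskip
\noindent\emph{Case \textup{(i)}.}
Since $K_1,K_2\geq3$, both $\gamma_K/\gamma_{K_1}$ and $\gamma_m/\gamma_{K_2}$
are at least $7/8$. So (F2) holds for each $y$ with probability greater than
$3/4$, and for both with probability greater than $1/2$. This is enough, as
$m-3K\geq n-7K>n/2$.

\medskip
\noindent\emph{Case \textup{(ii)}.}
Now (F2) holds for each $y$ with probability at least $\gamma_m$. By
Lemma~\ref{lem:exact}, it forces $A$ and $A-y_Q$ to be onto. The probability
that $A$ is onto is $\prod_{i=2}^{m+1}(1-2^{-i})=2\gamma_{m+1}>1/2$. Let
$\mathcal E$ be the event that $A$ is onto but neither $A-B$ nor $A-C$ is. Then
(F2) holds for both $y$ with probability at least
\[
   2\gamma_m-\bigl(2\gamma_{m+1}-\mathbb P(\mathcal E)\bigr)
      >\mathbb P(\mathcal E).
\]
The functionals $\varphi$ on $Q_1$ with $\varphi B=\varphi C$ form a space of
dimension at least $m-s\geq n/2-4$. Fix $2^{17}$ nonzero ones, and condition on
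$A$ being onto. Each of the events $\varphi A=\varphi B$ implies $\mathcal E$
and has probability $1/(2^{m+1}-1)$. Any two of them occur together with
probability $1/\bigl((2^{m+1}-1)(2^{m+1}-2)\bigr)$. By inclusion-exclusion, the
probability of their union is at least half the sum of their probabilities.
Hence
\[
   \mathbb P(\mathcal E)>\tfrac12\cdot\tfrac12\cdot2^{17}\cdot2^{-m-1}
      >2^{13-m},
\]
as required.
\end{proof}

\section{Flexible degrees for the source}
\label{sec:flexible}

We now show that the degrees in Proposition~\ref{prop:frames}(i) can be chosen
to be flexible.

\begin{proposition}
\label{prop:flexible}
Let $a\in\GL_n(2)$ have $k(a)\leq n/69$, and suppose that $n=69h+35r$ with
integers $r\geq0$ and $h\geq r+2$. Let $\kappa$ consist of $r+h$ entries $35$
followed by $h$ entries $34$. Then $\kappa$ is flexible for $a$.
\end{proposition}

The main point is that all but $r$ rows of the constant term are at our
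disposal.

\begin{lemma}
\label{lem:constant-term}
Under these hypotheses, there is an $r\times(r+h)$ matrix $\rho$ of rank $r$
such that $\Theta$ contains every invertible matrix whose first $r$ rows are
$(\rho\ \ 0)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rosenbrock}, $a$ is presented by a matrix
$E=\left(\begin{smallmatrix}E_0\\E_1\end{smallmatrix}\right)$ with leading
matrix $I$, where $E_0$ has $r$ rows of degree $35$ and $E_1$ has $h$ rows of
degree $69$. Put $\rho=E_0(0)$. Since $E(0)$ is invertible, $\rho$ has rank
$r$, and any invertible $\theta$ with first rows $(\rho\ \ 0)$ has the form
\[
   \theta=(I_r\oplus g)
   \begin{pmatrix}\rho&0\\E_1(0)+\beta\rho&0\\\beta'\rho&I_h\end{pmatrix}
\]
with $g\in\GL_{2h}(2)$ and constant $h\times r$ matrices $\beta,\beta'$.
Replacing $E_1$ by $E_1+\beta E_0$, we may assume that $\beta=0$.

Write $g=J(\alpha_1)\cdots J(\alpha_{34})$ by Lemma~\ref{lem:generation}, and
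put
\[
   G=\begin{pmatrix}G_{11}&G_{12}\\G_{21}&G_{22}\end{pmatrix}
      :=J(tI+\alpha_1)\cdots J(tI+\alpha_{34}).
\]
Then $G(0)=g$. Since
$J(\alpha)^{-1}=\left(\begin{smallmatrix}\alpha&I\\I&0\end{smallmatrix}\right)$,
the matrix $G$ is invertible over $\F[t]$, and
\begin{equation}
   G=t^{34}(0\oplus I_h)+\text{lower terms},
   \qquad
   G^{-1}=t^{34}(I_h\oplus0)+\text{lower terms}.
   \label{eq:leading-G}
\end{equation}
Division with remainder by $G_{22}$ gives a polynomial matrix $H$ such that
$G_{21}E_1+G_{22}H$ has degree less than $34$. Change the constant term of $H$
to $\beta'\rho$; the degree is then at most $34$. Define
\[
   D:=(I_r\oplus G)\begin{pmatrix}E_0&0\\E_1&0\\H&I_h\end{pmatrix}
     =\begin{pmatrix}E_0&0\\T_1&G_{12}\\T_2&G_{22}\end{pmatrix}.
\]
This matrix presents $a$, and satisfies $D(0)=\theta$ and $\deg T_2\leq34$.
Applying $G^{-1}$ and using~\eqref{eq:leading-G}, we obtain
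\[
   E_1=(t^{34}I+\text{lower terms})\,T_1+(\text{terms of degree at most }67).
\]
Thus $T_1$ has degree $35$ and the same leading coefficient as $E_1$. So $D$
has column degrees $\kappa$ and leading matrix $I$, and $\theta\in\Theta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flexible}]
Fix $g_1,g_2\in\GL_K(2)$, and consider the $r\times K$ matrices
$z=(I_r\ \ 0)$ and $z'=(\rho\ \ 0)$. Choose $\sigma$ uniformly in
$\GL_{r+h}(2)\oplus I_h$. Conjugation by $\sigma$ preserves the set of
polynomial matrices with column degrees $\kappa$ and leading matrix $I$, so it
preserves $\Theta$.

Each nontrivial combination of the rows of $z\sigma$ is uniform among
$2^{r+h}-1$ nonzero vectors. Hence the row spaces of $z\sigma$ and $zg_1$ meet
nontrivially with probability at most
\[
   \frac{(2^r-1)^2}{2^{r+h}-1}\leq2^{r-h}\leq\frac14.
\]
The same bound holds for $z'\sigma$ and $z'g_2^{-1}$. Fix $\sigma$ for which
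both intersections are zero. There is then an invertible $\theta$ with
\[
   (z\sigma)\theta=z'\sigma,\qquad(zg_1)\theta=z'g_2^{-1}.
\]
By Lemma~\ref{lem:constant-term}, both $\sigma\theta\sigma^{-1}$ and
$g_1\theta g_2$ lie in $\Theta$. Hence so does $\theta$.
\end{proof}

\section{Arbitrary large classes}
\label{sec:large-classes}

It remains to combine the three propositions.

\begin{proof}[Proof of Theorem~\ref{thm:factors}]
The hypothesis implies $n\geq10^4$. Let $x\in\GL_n(2)$ have support $s\neq1$.
If $s=0$, then $x=I\in SS^{-1}$.

\medskip
\noindent\emph{Large support: $s>n/4$.}
Choose $0\leq r\leq68$ with $35r\equiv n\pmod{69}$, and put
$h=(n-35r)/69>100$. The degrees $\kappa$ of Proposition~\ref{prop:flexible} are
flexible for $a$, and $x$ has a frame with these degrees by
Proposition~\ref{prop:frames}(i). Proposition~\ref{prop:gluing} gives
$x\in SS^{-1}$.

\medskip
\noindent\emph{Small support: $2\leq s\leq n/4$.}
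By~\eqref{eq:support}, the cyclic blocks of $x$ of dimension at least two have
total dimension at most $2s<n$. All other blocks equal $(1)$. In particular,
$t-1$ divides every invariant factor of $x$, and $\rank(x-I)=s$.

List the cyclic blocks $C(f_1),C(f_2),\ldots$ of $a$ by decreasing dimension.
Let $j$ be least such that the sum $a'$ of the first $j$ blocks has dimension
$n'\geq2s$, and write $a\sim a'\oplus a''$. Since we kept the longest blocks,
\[
   n'\geq jn/k(a)\geq10^4j=10^4k(a').
\]
Removing one-dimensional blocks from $x$ gives $x\sim x'\oplus I_{n-n'}$, with
$\supp(x')=\rank(x'-I)=s$.

We claim that $x'=bc^{-1}$ for some $b,c\sim a'$. If $j\geq2$, then the first
$j-1$ blocks have total dimension less than $2s$, so $n'<4s$. The large support
case then applies to $a'$ and $x'$. If $j=1$, then the $1\times1$ matrix
$(f_1)$ presents $a'$. As $\GL_1(2)$ is trivial, $\kappa=(n')$ is flexible for
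$a'$, and the claim follows from Propositions~\ref{prop:frames}(ii)
and~\ref{prop:gluing}. In either case
\[
   x\sim(b\oplus a'')(c\oplus a'')^{-1}\in SS^{-1},
\]
and $SS^{-1}$ is closed under conjugation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a\in S$ and $k=k(a)$. For $i<j$ there is a nonzero module homomorphism
$\F[t]/(f_i)\to\F[t]/(f_j)$. So at least $2^{k(k-1)/2}$ block unitriangular
matrices commute with $\bigoplus_iC(f_i)$, and
\[
   2^{k(k-1)/2}\leq\frac{|\GL_n(2)|}{|S|}
      \leq|\GL_n(2)|^\epsilon\leq2^{\epsilon n^2}.
\]
With $\epsilon=10^{-9}$ and $n\geq20000$, this gives
$k\leq1+\sqrt{2\epsilon}\,n\leq n/10^4$. Theorem~\ref{thm:factors} now applies.
\end{proof}

\end{document}
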